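\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dd}{{\rm d}}
\newcommand{\e}[1]{{\rm e}^{#1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\rc}{\rho_{\rm c}}
\newcommand{\dens}{{\boldsymbol\varrho}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\hphi}{\widehat\varphi}

\begin{document}

\title[Spatial permutations with weights that converge on average]{Spatial random permutations with cycle weights \\ that converge on average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}
{\small
{\bf Abstract.}
We study annealed spatial random permutations in which a cycle of length $j$ has weight $\e{-\alpha_j}$. Suppose that the dimension is at least three and that the $\alpha_j$ are bounded below. We prove that the long cycles obey the Poisson-Dirichlet law of parameter $\theta$ above the critical density if and only if the Ces\`aro means of $\e{-\alpha_j}$ converge to $\theta$. On the torus, the jump density needs no symmetry, no moments and no positive Fourier transform. For symmetric jumps we also find the optimal moment exponent for unbounded weights, and the exact additional condition in dimensions one and two.
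}

\vspace{1mm}
\noindent
{\footnotesize {\it 2020 Math.\ Subj.\ Class.:} 60K35, 60C05, 82B26.}
\end{quote}

\section{Introduction}

Spatial random permutations come from the path integral description of the Bose gas, where condensation shows up as cycles whose length is proportional to the volume. A configuration consists of $N$ points $x_1,\dots,x_N$ in a domain $\Lambda\subset\bbR^d$ of volume $V$, together with a permutation $\pi$ of the indices. Its energy is
\begin{equation}\label{energy}
H(\boldsymbol x,\pi)=\sum_{i=1}^N\xi(x_i-x_{\pi(i)})+\sum_{j\ge1}\alpha_jr_j(\pi).
\end{equation}
Here $\varphi=\e{-\xi}$ is a probability density and $r_j(\pi)$ counts the cycles of length $j$. One lets $V\to\infty$ with $N/V\to\rho$, and expects a transition at
\begin{equation}\label{critdens}
\rc=\sum_{j\ge1}\e{-\alpha_j}\varphi^{*j}(0).
\end{equation}

The ideal Bose gas ($\varphi$ Gaussian, $\alpha_j\equiv0$) was treated by S\"ut\H o \cite{Suto}, and other jump densities with positive Fourier transform by Betz and Ueltschi \cite{BU1}. Our starting point is the main theorem of their article \cite{BU2}. It assumes periodic boundary conditions, a positive Fourier transform, $\rc<\infty$, and $\sum_j|\alpha_j|/j<\infty$. It states that the excess density $\rho-\rc$ lies in macroscopic cycles, and that the length of the cycle through a typical excess point is uniformly distributed. In \cite{BU3} they obtained the Poisson-Dirichlet law when $\alpha_j\to\alpha$, provided that $\sum_j|\alpha_j-\alpha|/j<\infty$ if $\alpha\le0$, and $\sum_j|\alpha_j-\alpha|<\infty$ if $\alpha>0$. Elboim and Peled \cite{EP}, following the study of a surrogate model by Bogachev and Zeindler \cite{BZ}, did without the positive Fourier transform for constant weights and centered Schwartz densities. For the ideal Bose gas, other boundary conditions are covered by K\"onig, Vogel and Zass \cite{KVZ} and by Sun \cite{Sun}. The latter also describes the limits that arise when several eigenvalues remain visible to macroscopic cycles.

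These results give sufficient conditions. The main result of this article, Theorem \ref{thm main}, is a characterization. Let $d\ge3$ and $\inf_j\alpha_j>-\infty$. Then the long cycles obey the Poisson-Dirichlet law PD$(\theta)$ at all densities above $\rc$ {\it if and only if}
\begin{equation}\label{cesaro}
\lim_{n\to\infty}\frac1n\sum_{j=1}^n\e{-\alpha_j}=\theta .
\end{equation}
The conclusion of \cite{BU2} corresponds to $\theta=1$. Thus no rate of convergence is needed, and the weights need not converge at all. On the torus, $\varphi$ is subject only to mild conditions of regularity and nondegeneracy; it may have a drift or heavy tails. For centered jumps of finite variance, the theorem also holds for the Hamiltonian \eqref{energy} itself, without periodization, in Lipschitz domains.

It is natural to ask whether the equivalence holds for all weights and in all dimensions. It does not, and we locate where it stops. In $d\ge3$, Eq.\ \eqref{cesaro} is necessary for all weights with $\alpha_j/j\to0$. For even $\xi$ it is sufficient if the averages of $\e{-q\alpha_j}$ are bounded for some $q>\max(1,1/\theta)$, and this is false for $q=\max(1,1/\theta)$. In $d\le2$ we need a condition on the low Fourier modes, which we show to be necessary for even $\xi$. It does not follow from $\rc<\infty$, so the statement in \cite{BU2} requires an additional hypothesis in these dimensions. We do not describe the long cycles when the limit \eqref{cesaro} is $0$ or $\infty$.

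The article is organized as follows. Section \ref{sec aux} deals with a nonspatial model whose weights depend on the volume. It contains the core of the proof, namely a local limit theorem and a converse. The representation by conditioned Poisson variables and the recursion for their sum are classical \cite{ABT}, and Barbour and Nietlispach \cite{BN} have studied fixed weights that converge in a stronger averaged sense. Lemma \ref{lem smooth} borrows an idea from the proof of Hal\'asz's theorem by Granville, Harper and Soundararajan \cite{GHS}. The spatial model and our results are presented in Section \ref{sec spatial}. Section \ref{sec loops} relates the two models, and Section \ref{sec macro} proves the main theorem. The optimality of the hypotheses is shown in Section \ref{sec optimal}. The spectral estimate for free boundary conditions is in the appendix.

\section{The model of cycle counts with volume-dependent weights}
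\label{sec aux}

\subsection{Setting and results}

Fix numbers $\theta_j>0$ with $\theta_j^{1/j}\to1$. For each large real $V$ we are given numbers $w_j=w_j(V)\ge0$, and we put $a_j=\theta_jw_j$. A sequence of cycle counts $(r_j)$ with $\sum_jjr_j=N$ has probability
\begin{equation}\label{model}
\frac1{Y(N)}\prod_{j\ge1}\frac{(a_j/j)^{r_j}}{r_j!},
\end{equation}
where $Y(N)$ is the normalization, and $Y(n)=0$ for $n<0$. Expectation is denoted by $E_{V,N}$. The substitution $a_j\mapsto\e{\mu j}a_j$ multiplies $Y(N)$ by $\e{\mu N}$ and does not change the probability. Throughout the article, $c$ and $C$ are positive constants that do not depend on $V$, and estimates are meant for large $V$.

We use two hypotheses.
\begin{itemize}
\item[(W1)] For each $j$, the ratio $w_j/V$ has a finite limit $\kappa_j$, and $\kappa_j>0$ for all large $j$.
\item[(W2)] There are numbers $CV\ge u_2\ge u_3\ge\dots$, depending on $V$, such that $|w_j-1|\le u_j$ for $j\ge2$ and
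\begin{equation}\label{tail u}
\lim_{K\to\infty}\limsup_{V\to\infty}\frac1V\sum_{j>K}u_j=0 .
\end{equation}
\end{itemize}
Let $\rc=\sum_j\theta_j\kappa_j$ and $\rho_0=\rho-\rc$. The density of points in cycles with length in $(a,b]$ is
\[
\dens_{a,b}=\frac1V\sum_{a<j\le b}jr_j .
\]
A {\it cutoff} is a function $\eta=\eta(V)$ such that $\eta\to\infty$ and $\eta/V\to0$. The cycle lengths in decreasing order are $\ell^{(1)}\ge\ell^{(2)}\ge\dots$. The law PD$(\theta)$ is that of the decreasing rearrangement of
\begin{equation}\label{GEM}
\bigl(X_1,\ (1-X_1)X_2,\ (1-X_1)(1-X_2)X_3,\ \dots\bigr),
\end{equation}
where the $X_i$ are independent with density $\theta(1-x)^{\theta-1}$ on $(0,1)$. Convergence to this law refers to finite-dimensional distributions.

Removing $k$ cycles in \eqref{model} gives
\begin{equation}\label{removal}
E_{V,N}\sum_{\gamma_1,\dots,\gamma_k}F(|\gamma_1|,\dots,|\gamma_k|)\prod_{i=1}^k|\gamma_i|
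=\sum_{j_1,\dots,j_k}F(j_1,\dots,j_k)\,\frac{Y(N-\sum_ij_i)}{Y(N)}\prod_{i=1}^ka_{j_i},
\end{equation}
where the first sum is over $k$-tuples of distinct cycles. In particular $NY(N)=\sum_ja_jY(N-j)$. We introduce the measures
\[
\nu_V=\frac1V\sum_ja_j\,\delta_{j/V},\qquad
\mm_{V,N}=\frac1V\sum_jE_{V,N}(jr_j)\,\delta_{j/V}=\frac1V\sum_ja_j\frac{Y(N-j)}{Y(N)}\,\delta_{j/V},
\]
and, for $\theta>0$ and $\rho>\rc$,
\[
\mm_\rho=\rc\,\delta_0+\theta\,(1-x/\rho_0)^{\theta-1}1_{(0,\rho_0)}(x)\,\dd x .
\]

Next, let $R\ge1$, let $Z_j$ be independent Poisson variables with means $a_j/j$, and set
\begin{equation}\label{def T}
T=\sum_{j\le RV}jZ_j,\qquad p(n)=P(T=n).
\end{equation}
We call $T$ the {\it Poisson sum with weights} $(a_j)_{j\le RV}$. Splitting the weights into nonnegative parts splits $T$ into independent summands. For $n\le RV$, $p(n)$ is proportional to $Y(n)$. For all $n$,
\begin{equation}\label{recursion}
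np(n)=\sum_{j\le RV}a_j\,p(n-j).
\end{equation}
We say that the weights are {\it tame} if
\begin{align}
&\lim_{B\to\infty}\limsup_{n\to\infty}\frac1n\sum_{j\le n}(\theta_j-B)_+=0,\label{tame1}\\
&\lim_{B\to\infty}\limsup_{V\to\infty}\,\sup_n\sum_{j\le RV}(\theta_j-B)_+\,p(n-j)=0\quad\text{for every }R\ge1.\label{tame2}
\end{align}
This is obviously the case when $(\theta_j)$ is bounded.

\begin{theorem}\label{thm direct}
Assume (W1), (W2), and that the weights are tame. Let $V\to\infty$ along a sequence such that
\begin{equation}\label{profile}
\frac1V\sum_{j\le sV}\theta_j\to\int_0^s\vartheta(x)\,\dd x\quad\text{for all }s>0,
\end{equation}
where $0<\inf\vartheta\le\sup\vartheta<\infty$. Then $\rc<\infty$, and the following holds if $N/V\to\rho>\rc$.
\begin{itemize}
\item[(a)] For every cutoff $\eta$, we have $\dens_{0,\eta}\to\rc$ in probability.
\item[(b)] If $\vartheta\equiv\theta$, then $(\ell^{(i)}/\rho_0V)_{i\ge1}$ converges in distribution to {\rm PD}$(\theta)$.
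\end{itemize}
\end{theorem}

The converse does not require tameness.

\begin{theorem}\label{thm converse}
Assume (W1) and $\rc<\infty$. Suppose that $\mm_{V,N}\to\mm_\rho$ weakly whenever $V\to\infty$ and $N/V\to\rho\in(\rc,\infty)$.
\begin{itemize}
\item[(a)] There are numbers $\mu_V$ such that $\frac1V\sum_{j\le sV}a_j\e{\mu_Vj}\to\rc+\theta s$ for all $s>0$.
\item[(b)] If (W2) holds, then $\frac1n\sum_{j\le n}\theta_j\to\theta$.
\end{itemize}
\end{theorem}

Both proofs use the following consequences of our hypotheses.

\begin{lemma}\label{lem W}
Assume (W1) and (W2).
\begin{itemize}
\item[(a)] We have $w_j\le1+CV/j$ for all $j$, and $\sup_{j>\delta V}|w_j-1|\to0$ for every $\delta>0$.
\item[(b)] If $\frac1n\sum_{j\le n}\theta_j$ is bounded, then $\rc<\infty$ and $\frac1V\sum_{j\le sV}(a_j-\theta_j)\to\rc$ for all $s>0$.
\end{itemize}
\end{lemma}

\begin{proof}
By (W2) we have $\sum_{j\ge2}u_j\le CV$, and $nu_n\le2\sum_{n/2<j\le n}u_j$ for $n\ge2$. Together with \eqref{tail u}, this gives (a). In (b) we have $\sum_{n<j\le2n}\theta_ju_j\le Cnu_n$. Summing over $n=K,2K,4K,\dots$, we get
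\[
\sum_{j>K}|a_j-\theta_j|\le C\sum_{j>K/2}u_j\qquad(K\ge2).
\]
Since $\frac1V\sum_{j\le K}(a_j-\theta_j)\to\sum_{j\le K}\theta_j\kappa_j$ for each $K$, both claims follow.
\end{proof}

\subsection{Asymptotics of the normalization}

In this subsection the assumptions of Theorem \ref{thm direct} are in force and $R>\rc$ is fixed. By Lemma \ref{lem W},
\begin{equation}\label{nu conv}
\nu_V([0,s])\to\rc+\int_0^s\vartheta(x)\,\dd x\qquad(s>0).
\end{equation}
We have $-\log E\,\e{-tT/V}=\int_{[0,R]}\frac{1-\e{-tx}}x\,\nu_V(\dd x)$. Hence $T/V$ converges in distribution to $\rc+S$, where $S$ is the sum of the points of a Poisson process on $(0,R]$ with intensity $\vartheta(x)\,\dd x/x$. We need a local form of this convergence, and we begin with an upper bound.

\begin{lemma}\label{lem apriori}
For every $\epsilon>0$ there is $C$ such that $Vp(n)\le C$ for $(\rc+3\epsilon)V\le n\le RV$.
\end{lemma}

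\begin{proof}
Let $n_0=(\rc+2\epsilon)V$ and $A=\max_{n_0<n\le RV}(n-n_0)p(n)$. Choose $\delta\in(0,1)$ so small that $\nu_V([0,\delta R])\le\rc+\epsilon$ for large $V$, and that
\[
\beta=\frac{\rc+\epsilon}{(1-\delta)(\rc+2\epsilon)}<1 .
\]
Let $n_0<n\le RV$ and $h=n-n_0$. We split \eqref{recursion} at $j=\delta h$. For $j\le\delta h$ we have $p(n-j)\le A/((1-\delta)h)$. For $\delta h<j\le RV$ we have $a_j\le\theta_j\,CV/(\delta h)$, and $\sum_{j\le RV}\theta_jp(n-j)\le C$ by \eqref{tame2}. Thus
\[
np(n)\le\frac{(\rc+\epsilon)VA}{(1-\delta)h}+\frac{CV}{\delta h}.
\]
Multiplying by $h/n$ and maximizing over $n$ gives $A\le\beta A+C$. So $A$ is bounded.
\end{proof}

Eq.\ \eqref{profile} only controls averages over macroscopic ranges of $j$. To use it in \eqref{recursion}, we must know that $p$ does not oscillate on shorter scales.

\begin{lemma}\label{lem smooth}
If $m=m(V)\ge0$ is an integer with $m/V\to0$, then $\sum_n|p(n+m)-p(n)|\to0$.
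\end{lemma}

\begin{proof}
Let $c_0=\inf\vartheta$. By \eqref{tame1} and \eqref{profile}, there is $B\ge c_0$ such that for {\it every} $x>0$,
\begin{equation}\label{block}
\liminf_{V\to\infty}\frac1V\sum_{xV<j\le2xV}\min(\theta_j,B)\ge\tfrac12c_0x .
\end{equation}
Fix $\delta\in(0,\frac12]$, and let $\chi(t)$ be the characteristic function of $T_\delta=\sum_{j\le\delta V}jZ_j$. We first show that
\begin{equation}\label{sup small}
\sup_{|t|\le\pi}|\chi(t)|\,|\e{\ii mt}-1|\to0 .
\end{equation}
It is enough to consider subsequences, and points $t=t(V)$ such that $t$ converges and $V|t|$ has a limit in $[0,\infty]$. If the latter is finite, then $\e{\ii mt}\to1$. Otherwise we check that
\begin{equation}\label{log chi}
-\log|\chi(t)|=\sum_{j\le\delta V}\frac{a_j}j(1-\cos tj)\to\infty .
\end{equation}
If the limit of $t$ is not zero, two consecutive indices with $\kappa_j,\kappa_{j+1}>0$ already contribute at least $cV$. Suppose now that $t\to0$ and $V|t|\to\infty$, and let $\gamma=\pi c_0/4B$. The number of $j\in(xV,2xV]$ with $\cos tj>\cos\gamma$ is $(\gamma/\pi+o(1))xV$, so these indices contribute at most $\frac14c_0x$ to \eqref{block}. Since $w_j\to1$ uniformly in the block, the other indices contribute at least $\frac18c_0(1-\cos\gamma)-o(1)$ to \eqref{log chi}. This bound does not depend on $x$, and there are arbitrarily many disjoint blocks below $\delta V$. This proves \eqref{sup small}.

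Next, put $b_j=\frac12\min(\theta_j,B)$ for $\delta V<j\le V$, so that $b_j\le a_j$. The Poisson sum with weights $b_j$ is an independent summand of $T$. It consists of a Poisson number, with mean $\lambda=\sum_jb_j/j$, of independent copies of a variable $J$ with $P(J=j)=b_j/(j\lambda)$. By \eqref{block},
\[
\liminf\lambda\ge\tfrac18c_0\lfloor\log_2(1/\delta)\rfloor,\qquad P(J=j)\le C_\delta/V .
\]
Conditionally on there being at least one copy, $T$ is the sum of $J$, $T_\delta$ and a third variable, all three independent. With $g$ the law of $J+T_\delta$, it follows that
\[
\sum_n|p(n+m)-p(n)|\le2\e{-\lambda}+\sum_n|g(n+m)-g(n)| .
\]
Parseval's identity and \eqref{sup small} give
\[
\sum_n|g(n+m)-g(n)|^2\le\sup_t|\chi(t)|^2|\e{\ii mt}-1|^2\sum_jP(J=j)^2=o(1/V).
\]
By Cauchy-Schwarz, $\sum_{n\le AV}|g(n+m)-g(n)|\to0$ for every fixed $A$. The terms $n>AV$ add up to at most $2P(J+T_\delta>AV)\le C/A$. We let $V\to\infty$, then $A\to\infty$, and finally $\delta\to0$.
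\end{proof}

\begin{proposition}\label{prop LLT}
There is a continuous positive function $f$ on $(\rc,R)$ such that $Vp(n)\to f(x)$ whenever $n/V\to x\in(\rc,R)$. If $\vartheta\equiv\theta$, then $f(x)$ is a constant multiple of $(x-\rc)^{\theta-1}$.
\end{proposition}

\begin{proof}
The probability densities $f_V(x)=Vp(\lfloor xV\rfloor)$ are tight. By Lemma \ref{lem smooth} and the Kolmogorov-Riesz criterion, they are relatively compact in $L^1(\bbR)$. Therefore $\rc+S$ has a density $f$, and $f_V\to f$ in $L^1$.

Let $n/V\to x$ and $\delta\in(0,R)$. We claim that
\begin{equation}\label{long part}
\sum_{\delta V<j\le RV}a_jp(n-j)\to\int_\delta^R\vartheta(y)f(x-y)\,\dd y .
\end{equation}
By Lemma \ref{lem W} (a) we can replace $a_j$ by $\theta_j$. Every subsequence has a further subsequence along which, for each integer $B$, the function $y\mapsto\min(\theta_{\lceil yV\rceil},B)$ has a weak-$*$ limit $\vartheta_B$ in $L^\infty(0,R)$. Since $f_V(\frac nV-\cdot)\to f(x-\cdot)$ in $L^1$, Eq.\ \eqref{long part} holds with $\min(\theta_j,B)$ on the left and $\vartheta_B$ on the right. As $B\to\infty$, we have $\vartheta_B\nearrow\vartheta$ by \eqref{tame1}, and the omitted part of the sum vanishes by \eqref{tame2}. This proves \eqref{long part}.

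Fix $x\in(\rc,R)$ and set
\[
U_\delta=\limsup_{V\to\infty}\,\max_{|n/V-x|\le\delta}Vp(n),\qquad U=\lim_{\delta\to0}U_\delta .
\]
Then $U<\infty$ by Lemma \ref{lem apriori}. Along a subsequence, there are integers $n$ with $n/V\to x$ and $Vp(n)\to U$. Splitting \eqref{recursion} at $j=\delta V$ and using \eqref{nu conv} and \eqref{long part}, we get
\[
xU\le\Bigl(\rc+\int_0^\delta\vartheta\Bigr)U_{2\delta}+\int_\delta^R\vartheta(y)f(x-y)\,\dd y .
\]
As $\delta\to0$, this becomes $(x-\rc)U\le\int_0^{x-\rc}\vartheta(y)f(x-y)\,\dd y$. The same argument with $\liminf$ and $\min$ gives the reverse inequality for the lower limit. Hence
\begin{equation}\label{eq f}
Vp(n)\to\frac1{x-\rc}\int_0^{x-\rc}\vartheta(y)f(x-y)\,\dd y\qquad\text{whenever }n/V\to x .
\end{equation}
Convergence of this kind is locally uniform, with a continuous limit. So the right side is a continuous version of $f$ on $(\rc,R)$. It is at least $c_0P(S<x-\rc)/(x-\rc)$. This is positive, because the points below $\delta$ contribute $O(\delta)$ to $E(S)$, and with positive probability there are no others. If $\vartheta\equiv\theta$, then $(x-\rc)f(x)=\theta\int_{\rc}^xf$, which gives the last claim.
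\end{proof}

\begin{proof}[Proof of Theorem \ref{thm direct}]
Lemma \ref{lem W} gives $\rc<\infty$. Take $R>\rho$. By Proposition \ref{prop LLT},
\begin{equation}\label{ratio}
\frac{Y(N-j)}{Y(N)}=\frac{f(\rho-j/V)}{f(\rho)}+o(1)
\end{equation}
uniformly in $j\le sV$, for every $s<\rho_0$. Eq.\ \eqref{removal} with $k=1,2$ shows that, for fixed $j$, the mean of $jr_j/V$ tends to $\theta_j\kappa_j$ and its variance tends to zero. Thus $\dens_{0,K}\to\sum_{j\le K}\theta_j\kappa_j$ in probability for every $K$. On the other hand, \eqref{nu conv} and \eqref{ratio} imply $\limsup E_{V,N}(\dens_{0,\eta})\le\rc$. These two facts give (a).

For (b), fix a cutoff and let $N'$ be the number of points in cycles longer than $\eta$. By (a), $N'/V\to\rho_0$ in probability. Let $L_1,L_2,\dots$ be the lengths of these cycles in size-biased order. Thus the first $k$ cycles are $\gamma_1,\dots,\gamma_k$ with conditional probability
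\[
\prod_{i=1}^k\frac{|\gamma_i|}{N'-|\gamma_1|-\dots-|\gamma_{i-1}|}.
\]
Let $F$ be continuous with compact support in $\{y_i>0,\ \sum_iy_i<\rho_0\}$. In the expectation of $F(L_1/V,\dots,L_k/V)$ we can replace $N'$ by $\rho_0V$, by bounded convergence. Then \eqref{removal}, \eqref{nu conv} and \eqref{ratio} show that the expectation converges to
\[
\int F(y)\,\Bigl(1-\frac{y_1+\dots+y_k}{\rho_0}\Bigr)^{\theta-1}\prod_{i=1}^k\frac{\theta\,\dd y_i}{\rho_0-y_1-\dots-y_{i-1}} .
\]
The measure here is the law of $\rho_0$ times the first $k$ entries of \eqref{GEM}. It has mass one, so $(L_1,\dots,L_k)/V$ converges to it in distribution. The entries of \eqref{GEM} add up to one. Hence, for $\epsilon>0$ and large $k$, all cycles longer than $\epsilon V$ are among the first $k$ with probability close to one. The decreasing rearrangements therefore converge too.
\end{proof}

\subsection{Recovering the weights from the cycle lengths}

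\begin{proof}[Proof of Theorem \ref{thm converse}]
The hypothesis concerns all sequences, so the convergence of $\mm_{V,N}$ is locally uniform in $N/V\in(\rc,\infty)$. Put $x_1=\rc+1$. For every $R$ there is $c_R>0$ such that
\begin{equation}\label{mass 12}
\frac1V\sum_{V<j\le2V}a_jY(N-j)\ge c_RY(N)\qquad\text{if }x_1+2\le N/V\le R .
\end{equation}
In particular, we can define $\mu_V$ by $\sum_{V<j\le2V}a_j\e{\mu_Vj}=\theta V$. For the proof of (a) we replace $a_j$ by $a_j\e{\mu_Vj}$. This does not affect $\mm_{V,N}$, and now $\nu_V((1,2])=\theta$.

Let $\Pi_V$ be the multiple of $\sum_{n\ge x_1V}Y(n)\delta_{n/V}$ that gives mass one to $[x_1,x_1+2]$. Summing \eqref{mass 12} over $N$ gives
\[
c_R\,\Pi_V((x,x+1])\le\theta\,\Pi_V([x-2,x])\qquad(x_1+2\le x\le R-1).
\]
So $\Pi_V$ is bounded on compact sets, uniformly in $V$. Summing the identity $NY(N)=\sum_ja_jY(N-j)$ over $N$ gives
\[
\nu_V([0,s])\le(x_1+2+s)\,\Pi_V([x_1,x_1+2+s]),\qquad\theta\le(x_1+4)\,\Pi_V([x_1+1,x_1+4]).
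\]
Thus every sequence of volumes has a subsequence along which $\nu_V\to\nu$ and $\Pi_V\to\Pi$ vaguely, with $\nu([1,2])>0$ and $\Pi((x_1,\infty))>0$.

Let $F$ be continuous with compact support in $[0,\infty)\times(x_1,\infty)$. By the formula for $\mm_{V,N}$,
\[
\iint F(x,y)\,\nu_V(\dd x)\,\Pi_V(\dd y)=\int\Pi_V(\dd\rho)\int F(x,\rho-x)\,\mm_{V,\rho V}(\dd x).
\]
The inner integral on the right converges uniformly to a continuous function of $\rho$. Hence
\begin{equation}\label{limit identity}
\iint F(x,y)\,\nu(\dd x)\,\Pi(\dd y)=\int\Pi(\dd\rho)\int F(x,\rho-x)\,\mm_\rho(\dd x).
\end{equation}
This is an identity between measures. Its restriction to $x=0$ gives $\nu(\{0\})=\rc$. If $A\subset(0,\infty)$ and $A'\subset(x_1,\infty)$, the right side gives no mass to $A\times A'$ when either set is Lebesgue null. So $\nu$ has a density $\vartheta$ on $(0,\infty)$, and $\Pi$ has a density on $(x_1,\infty)$, which we write as $(y-\rc)^{\theta-1}G(y)$. Eq.\ \eqref{limit identity} becomes
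\[
\vartheta(x)G(y)=\theta\,G(x+y)\qquad\text{for almost all }x>0,\ y>x_1 .
\]
For a test function $\psi$ on $(x_1,\infty)$, we get $\vartheta(x)\int G\psi=\theta\int G(z)\psi(z-x)\,\dd z$. Choosing $\psi$ with $\int G\psi\ne0$ shows that $\vartheta$ has a smooth version on $[0,\infty)$. Differentiating at $x=0$, for arbitrary $\psi$, shows that $G'=\lambda G$ in the sense of distributions, with $\lambda=\vartheta'(0)/\theta$. Therefore $\vartheta(x)=\theta\e{\lambda x}$. Since $\nu((1,2])=\theta$, we have $\lambda=0$. All subsequences have the same limit $\nu$, and (a) follows.

We turn to (b). By (a) and Lemma \ref{lem W} (a),
\[
\frac1V\sum_{xV<j\le yV}\theta_j\e{\mu_Vj}\to\theta(y-x)\qquad(0<x<y).
\]
As $\theta_j^{1/j}\to1$, this forces $\mu_V\to0$. Applied to the volumes $V$ and $2V$, it shows that the sums of $\theta_j\e{\mu_Vj}$ and of $\theta_j\e{\mu_{2V}j}$ over $V<j\le2V$ are both asymptotic to $\theta V$. Hence $\mu_{2V}-\mu_V=o(1/V)$, and
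\[
|\mu_V|\le\sum_{k\ge0}|\mu_{2^{k+1}V}-\mu_{2^kV}|=o(1/V).
\]
It follows that $\frac1V\sum_{V<j\le2V}\theta_j\to\theta$. We get (b) by adding dyadic blocks.
\end{proof}

\section{The spatial model}
\label{sec spatial}

\subsection{Setting and finite cycles}

We write $\theta_j=\e{-\alpha_j}$ and $\kappa_j=\varphi^{*j}(0)$, so that the two definitions of $\rc$ agree. As in \cite{BU2}, we always suppose that $\alpha_j/j\to0$. We also always suppose that $\varphi=\e{-\xi}$ is a continuous probability density on $\bbR^d$ such that
\begin{equation}\label{regularity}
\sum_{z\in\bbZ^d}\ \sup_{z+[0,1]^d}\varphi<\infty,\qquad\text{and}\qquad\kappa_j>0\ \text{ for some }j .
\end{equation}
The first condition makes the periodization of $\varphi$ finite and close to $\varphi$. It is not stated in \cite{BU2}, but continuity alone does not guarantee these properties. It holds if $\varphi$ has an integrable, radially decreasing majorant. The second condition says that the jumps can form a closed loop; it is automatic if $\xi(0)<\infty$ or if $\xi$ is even.

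Let $L$ be a large real number and $V=L^d$. We consider two boundary conditions.
\begin{itemize}
\item {\it Periodic.} Here $\Lambda=[0,L)^d$ and $\varphi_\Lambda(x)=\sum_{z\in\bbZ^d}\varphi(x+Lz)$.
\item {\it Free.} Here $\Lambda=LD$, where $D$ is a bounded connected open set of volume one with Lipschitz boundary, and $\varphi_\Lambda=\varphi$. In this case, and only in this case, we assume that $\varphi$ has mean zero and finite variance.
\end{itemize}
The pair $(\boldsymbol x,\pi)$, with $\boldsymbol x\in\Lambda^N$, has probability density proportional to
\[
\prod_{i=1}^N\varphi_\Lambda(x_i-x_{\pi(i)})\prod_{j\ge1}\theta_j^{r_j(\pi)} .
\]
Expectation is denoted by $E_{\Lambda,N}$. A limit {\it at density} $\rho$ is a limit along all sequences with $L\to\infty$ and $N/V\to\rho$.

Let $\hphi(k)=\int\e{-2\pi\ii kx}\varphi(x)\,\dd x$ and $\Lambda^*=\frac1L\bbZ^d$. In low dimensions we will need the condition
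\begin{equation}\label{modes}
\lim_{\delta\to0}\limsup_{L\to\infty}\frac1V\sum_{k\in\Lambda^*,\ 0<|k|<\delta}\frac1{1-|\hphi(k)|}=0 .
\end{equation}
It holds if $1-|\hphi(k)|\ge c|k|^\gamma$ for small $k$ with some $\gamma<d$, as assumed in \cite{BU3}. By Lemma \ref{lem basic} (d), it always holds if $d\ge3$.

The first result concerns finite cycles. It allows $\rc=\infty$ and puts no further restriction on the weights.

\begin{theorem}\label{thm finite}
If $d=1$ and the boundary conditions are periodic, assume either \eqref{modes} or $\limsup_j\kappa_j^{1/j}=1$ (the latter holds for even $\xi$). Let $\rho>0$, and define $\mu\le0$ by $\sum_j\theta_j\kappa_j\e{\mu j}=\min(\rho,\rc)$. Then for every $j$, at density $\rho$,
\[
jr_j/V\to\theta_j\kappa_j\e{\mu j}\quad\text{in probability.}
\]
In particular, if $\rho\le\rc$, then $\dens_{0,\eta}\to\rho$ in probability for every cutoff $\eta$.
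\end{theorem}

The proof is a standard large deviation argument. For positive Fourier transforms, the critical density with general weights is studied by Ercolani, Jansen and Ueltschi \cite{EJU}; for constant weights see \cite{EP}.

\subsection{Long cycles}

We come to the main result.

\begin{theorem}\label{thm main}
Let $d\ge3$ with periodic or free boundary conditions, or let $d\le2$ with periodic boundary conditions and \eqref{modes}. For $\theta\in(0,\infty)$, consider the following statements.
\begin{itemize}
\item[(A)] $\frac1n\sum_{j\le n}\e{-\alpha_j}\to\theta$ as $n\to\infty$.
\item[(B)] $\rc<\infty$, and at every density $\rho>\rc$, for all cutoffs $\eta$ and all $s>0$,
\[
\begin{array}{ll}
E_{\Lambda,N}(\dens_{0,\eta})\to\rc,&\text{(microscopic cycles)}\\[2mm]
E_{\Lambda,N}(\dens_{\eta,V/\eta})\to0,&\text{(mesoscopic cycles)}\\[2mm]
E_{\Lambda,N}(\dens_{\eta,sV})\to\rho_0\bigl[1-(1-s/\rho_0)_+^\theta\bigr].&\text{(macroscopic cycles)}
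\end{array}
\]
\item[(C)] $\rc<\infty$, and at every density $\rho>\rc$ we have $\dens_{0,\eta}\to\rc$ in probability for all cutoffs, and $(\ell^{(i)}/\rho_0V)_{i\ge1}$ converges in distribution to {\rm PD}$(\theta)$.
\end{itemize}
Then {\rm(C)} $\Rightarrow$ {\rm(B)} $\Rightarrow$ {\rm(A)}. The three statements are equivalent under any one of the following conditions:
\begin{itemize}
\item[(i)] $\inf_j\alpha_j>-\infty$;
\item[(ii)] $\xi$ is even, and $\sup_n\frac1n\sum_{j\le n}\e{-q\alpha_j}<\infty$ for some $q>\max(1,1/\theta)$;
\item[(iii)] $\xi$ is even, $\theta=1$, and $\sum_j\frac1j(1-\e{-\alpha_j})_+<\infty$.
\end{itemize}
\end{theorem}

For $\theta=1$ the last limit in (B) is $\min(s,\rho_0)$. So (B), together with Theorem \ref{thm finite}, is the conclusion of \cite[Theorem 3.5]{BU2}. The proof given there uses $\sum_j\frac1j|1-\e{-\alpha_j}|<\infty$ and a positive Fourier transform, which imply both (A) and (iii). New examples include all sequences $\alpha_j$ with a finite limit, all periodic sequences, and $\e{-\alpha_j}=1+\frac12\sin\sqrt j$.

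For bounded $\alpha_j$, the excess density lies in macroscopic cycles even if (A) fails.

\begin{theorem}\label{thm bounded}
In the setting of Theorem \ref{thm main}, suppose only that $\sup_j|\alpha_j|<\infty$. Then $\rc<\infty$, and at every density $\rho>0$ we have $\dens_{0,\eta}\to\min(\rho,\rc)$ in probability for all cutoffs $\eta$.
\end{theorem}

Finally, neither the exponent in (ii) nor the condition \eqref{modes} can be improved.

\begin{theorem}\label{thm optimal}
Consider periodic boundary conditions.
\begin{itemize}
\item[(a)] Let $d\ge3$, let $\varphi$ be the standard Gaussian density, let $\theta>0$ and $q=\max(1,1/\theta)$. There are weights that satisfy {\rm(A)} and $\sup_n\frac1n\sum_{j\le n}\e{-q\alpha_j}<\infty$, but not {\rm(B)}.
\item[(b)] Let $d\le2$ and let $\xi$ be even. If {\rm(A)} and {\rm(B)} hold, then so does \eqref{modes}.
\item[(c)] Let $d\le2$ and $\alpha_j\equiv0$. There are a smooth density $\varphi$ with $\hphi>0$ and $\rc<\infty$, and a sequence $L_n\to\infty$, such that $E_{\Lambda,N}(\dens_{sV,N})\to0$ along this sequence, for all $s>0$ and at every density.
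\end{itemize}
\end{theorem}

\section{Loop weights and the critical density}
\label{sec loops}

The integral over positions factorizes over the cycles, see \cite[Proposition 3.1]{BU3}. The cycle counts therefore have the law \eqref{model} with $a_j=\theta_jW_j$, where
\[
W_j=\int_{\Lambda^j}\prod_{i=1}^j\varphi_\Lambda(x_i-x_{i+1})\,\dd x_1\dots\dd x_j\qquad(x_{j+1}=x_1).
\]

\begin{lemma}\label{lem basic}\hfill
\begin{itemize}
\item[(a)] $W_j\le CV$ for all $j$, and $W_j/V\to\kappa_j$ for each $j$.
\item[(b)] $\kappa_j>0$ for all large $j$.
\item[(c)] In the periodic case, $W_j\ge\e{-CL}$ for all $j\ge CL$.
\item[(d)] $1-|\hphi(k)|\ge c\min(|k|^2,1)$ for all $k$.
\end{itemize}
\end{lemma}

\begin{proof}
In the free case, $W_j\le V\kappa_j\le V\sup\varphi$, and the limit in (a) follows by dominated convergence. In the periodic case, $W_j/V=\sum_z\varphi^{*j}(Lz)$ is the value at zero of the $j$-fold convolution of $\varphi_\Lambda$ on the torus. It is at most $\sup\varphi_\Lambda$, which is bounded for $L\ge1$ by \eqref{regularity}. The sum in \eqref{regularity} is also finite for $\varphi^{*j}$, so the terms $z\ne0$ have a vanishing sum as $L\to\infty$.

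For (b) and (c), suppose that a density $\psi$ is at least $c$ on $x_0+[-h,h]^d$. Then
\[
\psi^{*m}(nx_0+y)\big|_{n=m}\ge c^m(h/2)^{d(m-1)}\qquad\text{for }y\in[-mh/2,mh/2]^d,
\]
as one sees by keeping the $i$th partial sum within sup-distance $h/4$ of $i(x_0+y/m)$. If $\kappa_n>0$, we apply this to $\psi=\varphi^{*n}$ and $x_0=0$. Then $\varphi^{*mn}$ is positive on cubes that exhaust $\bbR^d$, so $\kappa_{mn+i}>0$ for $1\le i\le n$ and large $m$. This is (b). Next we apply it to $\psi=\varphi$, with a suitable $x_0$ and $m=\lceil L/h\rceil$. The $m$-fold convolution of $\varphi_\Lambda$ is then at least $\e{-CL}$ on the whole torus, and further convolutions preserve this bound. This is (c).

Finally, $1-|\hphi(k)|^2=\int(1-\cos2\pi kx)\psi(x)\,\dd x$, where $\psi(x)=\int\varphi(x+y)\varphi(y)\,\dd y$ is bounded below near zero. This gives (d).
\end{proof}

The next step is to isolate the leading eigenvalue, as is done for the Bose gas in \cite{KVZ,Sun}.

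\begin{proposition}\label{prop spectral}
Consider periodic boundary conditions, or free ones with $d\ge3$. There are complex numbers $\lambda_0,\lambda_1,\dots$, depending on $L$, such that $\lambda_0$ is real, $\lambda_0\to1$, $|\lambda_i|<\lambda_0$ for $i\ge1$, and
\[
\sum_i|\lambda_i|^2\le CV,\qquad W_j=\sum_i\lambda_i^j\quad(j\ge2).
\]
Each nonzero $\lambda_i$ is an average of values of $\hphi$. Set
\begin{equation}\label{def w u}
w_j=\lambda_0^{-j}W_j,\qquad u_j=\sum_{i\ge1}|\lambda_i/\lambda_0|^j .
\end{equation}
Then \eqref{tail u} holds in the free case. In the periodic case it is equivalent to \eqref{modes}.
\end{proposition}

\begin{proof}
The free case is treated in the appendix. In the periodic case, the $\lambda_i$ are the numbers $\hphi(k)$, $k\in\Lambda^*$, and $\lambda_0=\hphi(0)=1$. The two displayed relations follow from Parseval's identity, since $\int_\Lambda\varphi_\Lambda^2\le C$. We have
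\[
\sum_{j>K}u_j=\sum_{k\in\Lambda^*\setminus\{0\}}\frac{|\hphi(k)|^{K+1}}{1-|\hphi(k)|}.
\]
For $\delta\le1$, the modes $|k|\ge\delta$ contribute at most $C_\delta V\e{-c\delta^2K}$ by Lemma \ref{lem basic} (d). So \eqref{modes} implies \eqref{tail u}. The converse holds because, for given $K$, we have $|\hphi|^{K+1}\ge\frac12$ near zero.
\end{proof}

The factor $\lambda_0^{-j}$ does not change the probability. In the setting of Theorem \ref{thm main}, the cycle counts are thus described by the model of Section \ref{sec aux}, and (W1) and (W2) hold.

\begin{proof}[Proof of Theorem \ref{thm finite}]
In this proof we take $a_j=\theta_jW_j$. At least one of the following is true:
\begin{itemize}
\item[(1)] $W_j\ge\e{-o(V)}$ whenever $j/V$ has a positive finite limit;
\item[(2)] $\limsup_j\kappa_j^{1/j}=1$.
\end{itemize}
Indeed, in the periodic case (1) follows from Lemma \ref{lem basic} (c) if $d\ge2$, and from Lemma \ref{lem W} (a) if \eqref{modes} holds. In the free case, the local central limit theorem for bounded densities gives $\kappa_j\sim cj^{-d/2}$, hence (2). For even $\xi$, (2) follows from $\kappa_{2j}=\int|\hphi|^{2j}$.

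Put $c_j=\theta_j\kappa_j\e{\mu j}/j$, and note that $\mu\sum_jjc_j=\mu\rho$. We claim that
\begin{equation}\label{lower Y}
\liminf\tfrac1V\log Y(N)\ge\sum_jc_j-\mu\rho .
\end{equation}
We keep a single term of $Y(N)$. Fix a large $K$ and take $r_j=c_jV+O(1)$ for $j\le K$, with $r_j=0$ if $c_j=0$. By Stirling's formula, these cycles contribute $\sum_{j\le K}c_j(1-\mu j)+o(1)$ to $\frac1V\log Y(N)$. There remain $N'=(\rho'+o(1))V$ points, where $\rho'=\rho-\sum_{j\le K}jc_j>0$. In case (1) we put them in one cycle, whose weight is at least $\e{-o(V)}$. In case (2) we put them in cycles of a fixed length $n>K$. We can make $N'$ divisible by $n$ by adjusting two consecutive $r_j$ by bounded amounts. The contribution is then $\frac{\rho'}n\bigl(1+\log(\theta_n\kappa_n/\rho')\bigr)+o(1)$, which is arbitrarily close to zero for suitable $n$. Letting $K\to\infty$ gives \eqref{lower Y}.

Now fix $i$ and $\epsilon>0$, and let $A$ be the event $|r_i/V-c_i|>\epsilon$. For $\mu'<\mu$, let $Q$ be the law of independent Poisson variables $r_j$ with means $a_j\e{\mu'j}/j$. Then
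\[
Y(N)\,E_{\Lambda,N}(1_A)\le\exp\Bigl(\sum_j\frac{a_j\e{\mu'j}}j-\mu'N\Bigr)\,Q(A).
\]
By Lemma \ref{lem basic} (a) and dominated convergence, the exponent divided by $V$ converges. Its limit tends to the right side of \eqref{lower Y} as $\mu'\nearrow\mu$. Chernoff's bound gives $Q(A)\le\e{-cV}$, with the same $c>0$ for all $\mu'$ close to $\mu$. Hence the probability of $A$ tends to zero.
\end{proof}

\section{The law of macroscopic cycles}
\label{sec macro}

From now on $w_j$ and $u_j$ are given by \eqref{def w u}. It remains to check tameness under the conditions (ii) and (iii). The symmetry of the jumps enters through the following lemma.

\begin{lemma}\label{lem even}
Let $\xi$ be even, in the setting of Proposition \ref{prop spectral}. There is $j_1$, independent of $L$, such that $w_j\ge1+\frac12u_j$ for all $j\ge j_1$. Moreover, $w_j=1+u_j+o(1)$ uniformly in $j>V$.
\end{lemma}

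\begin{proof}
By Lemma \ref{lem basic} (d) and continuity, the real function $\hphi$ is bounded below by $-\beta$ for some $\beta\in(0,1)$. So the $\lambda_i$ are real and at least $-\beta$. Write $u_j=u_j^++u_j^-$ according to the sign of $\lambda_i$. Then
\[
u_j-2u_j^-\le w_j-1\le u_j,\qquad u_j^-\le CV(\beta/\lambda_0)^j ,
\]
which proves the second claim. Fix $\beta'\in(\beta,1)$. For every $m\ge1$,
\[
W_{2m}\le\#\{i:\lambda_i>\beta'\}+CV\beta'^{\,2m}.
\]
We have $W_{2m}/V\to\kappa_{2m}$, and $\kappa_{2m}^{1/2m}\to1$ as $m\to\infty$. Fixing a large $m$, we find that at least $cV$ of the $\lambda_i$ exceed $\beta'$. Hence $u_j^+\ge cV(\beta'/\lambda_0)^j$, which is at least $3u_j^-$ for $j\ge j_1$. The first claim follows.
\end{proof}

\begin{proposition}\label{prop tame}
In the setting of Theorem \ref{thm main}, suppose that {\rm(A)} and one of {\rm(i)--(iii)} hold. Then the weights are tame.
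\end{proposition}

\begin{proof}
There is nothing to prove under (i). Otherwise $a_j\ge\theta_j$ for $j\ge j_1$, by Lemma \ref{lem even}. Given $B_0\ge1$, the Poisson sum $T_0$ with weights $b_j=\min(\theta_j,B_0)1_{\{j_1\le j\le V\}}$ is then an independent summand of $T$. Let $p_0$ be its law. Every $\ell^r$ norm of $p$ is at most that of $p_0$. The recursion \eqref{recursion} for $p_0$ gives $mp_0(m)\le B_0P(T_0\le m)$. Therefore, for all $m\ge0$,
\begin{equation}\label{p0}
p_0(m)\le\frac{2B_0}{m+1}\exp\Bigl(-\sum_{m<j\le V}\frac{b_j}j\Bigr).
\end{equation}

Under (iii) we take $B_0=1$. The sum in \eqref{p0} is at least $\log\frac V{m+1}-C$, so $\sup p\le C/V$. Kronecker's lemma gives $\frac1n\sum_{j\le n}(1-\theta_j)_+\to0$, and then (A) gives $\frac1n\sum_{j\le n}(\theta_j-1)_+\to0$. Both \eqref{tame1} and \eqref{tame2} follow.

Under (ii) we use the inequality $(\theta_j-B)_+^t\le B^{t-q}\theta_j^q$, valid for $1\le t\le q$. The case $t=1$ gives \eqref{tame1}. Now choose $t$ and $\theta'$ with $1/q<1/t<\theta'<\min(1,\theta)$. By (A) and \eqref{tame1}, there is $B_0$ such that $\sum_{j\le n}b_j\ge\theta'n-C$ for $n\le V$. Summation by parts shows that the sum in \eqref{p0} is at least $\theta'\log\frac V{m+1}-C$. Thus
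\[
p_0(m)\le\frac C{m+1}\min\Bigl(1,\Bigl(\frac{m+1}V\Bigr)^{\theta'}\Bigr).
\]
The exponent $t'$ conjugate to $t$ satisfies $(1-\theta')t'<1$, so that $\|p\|_{t'}\le\|p_0\|_{t'}\le CV^{-1/t}$. By H\"older's inequality,
\[
\sum_{j\le RV}(\theta_j-B)_+\,p(n-j)\le C\Bigl(\frac1V\sum_{j\le RV}(\theta_j-B)_+^t\Bigr)^{1/t}\le C_RB^{1-q/t}.
\]
This proves \eqref{tame2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Assume (C). The first two limits in (B) follow because $V/\eta$ is also a cutoff. The variable $\dens_{sV,N}$ involves a bounded number of the $\ell^{(i)}$. The parts of PD$(\theta)$ have no atoms, and the expected total mass of those that exceed $x$ is $P(X_1>x)=(1-x)_+^\theta$. So $E_{\Lambda,N}(\dens_{sV,N})\to\rho_0(1-s/\rho_0)_+^\theta$, which gives the third limit.

Statement (B) implies that $\mm_{V,N}([0,s])\to\mm_\rho([0,s])$ for all $s>0$. Then (A) follows from Theorem \ref{thm converse} (b).

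Finally, assume (A) and one of (i)--(iii). The weights are tame by Proposition \ref{prop tame}, and \eqref{profile} holds with $\vartheta\equiv\theta$. Theorem \ref{thm direct} gives (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm bounded}]
The weights are tame. By weak-$*$ compactness, every sequence of volumes has a subsequence that satisfies \eqref{profile} with $\inf_j\theta_j\le\vartheta\le\sup_j\theta_j$. We apply Theorem \ref{thm direct} (a) if $\rho>\rc$, and Theorem \ref{thm finite} otherwise.
\end{proof}

\section{Optimality of the hypotheses}
\label{sec optimal}

\subsection{Unbounded weights}

The idea is to start from weights for which the law of $T$ has a high narrow peak. A small extra weight, placed at the distance between this peak and $N$, then produces a cycle of prescribed length.

Let $\varphi$ be Gaussian, $d\ge3$, and $q=\max(1,1/\theta)$. We define reference weights $\theta_j^\circ$. If $\theta<1$, let
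\[
\theta_j^\circ=\theta\bigl(1-(\log(j+2))^{-1/2}\bigr).
\]
If $\theta\ge1$, let $b_i=\lceil\log(i+2)\rceil$, $Q_1=1$ and $Q_{i+1}=b_iQ_i$. Put $\theta_j^\circ=\theta$ for $j\le Q_2$, and
\[
\theta_j^\circ=\begin{cases}\theta Q_i&\text{if }Q_i\text{ divides }j,\\1/j&\text{otherwise,}\end{cases}
\qquad\text{for }Q_{i+1}<j\le Q_{i+2}.
\]
For $Q_{i+1}<n\le Q_{i+2}$ we then have $\sum_{j\le n}\theta_j^\circ=\theta n+O(Q_i+\log n)$. So in both cases (A) holds, and the averages of $(\theta_j^\circ)^q$ are bounded.

\begin{lemma}\label{lem peak}
Suppose that $\theta_j=\theta_j^\circ$ for all but finitely many $j$, and define $T$ by \eqref{def T} with $R=1$. Along some sequence $V\to\infty$, there are intervals $I$ of nonnegative integers such that $|I|=o(V)$, $\max I\le E(T)+o(V)$, and
\[
M=P(T\in I)\,(V/|I|)^{1/q}\to\infty .
\]
\end{lemma}

\begin{proof}
Here $w_j-1=\sum_{k\in\Lambda^*\setminus\{0\}}\e{-2\pi^2j|k|^2}$ for all $j\ge1$. Write $T=T_0+T_1$, with weights $\theta_j$ and $\theta_j(w_j-1)$ respectively. Let $\sigma=V^{5/6}$. The averages of $\theta_j$ are bounded, and $|k|\ge1/L$ in the sum, so that
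\[
{\rm Var}(T_1)=\sum_{j\le V}j\theta_j(w_j-1)\le C\sum_{k\ne0}|k|^{-4}\e{-|k|^2}\le CL^2V\le C\sigma^2 .
\]

Let $\theta<1$. The probability that $T_0$ contains no term $j>\sigma$ is
\[
\exp\Bigl(-\sum_{\sigma<j\le V}\frac{\theta_j}j\Bigr)\ge c\,(\sigma/V)^\theta\,\e{c\sqrt{\log V}} .
\]
The rest of $T$ is independent of this event and has variance at most $C\sigma^2$. With probability at least $\frac12$, it lies in an interval $I$ of length $C\sigma$ around its mean. Since $1/q=\theta$, we get $M\ge c\,\e{c\sqrt{\log V}}$.

Let $\theta\ge1$ and $V=Q_n$. There are at least $cn/\log b_n$ indices $i\le n$ with $Q_i\ge\sigma$. For such $i$, put $t_i=2\pi/Q_i$. Every $j>Q_{i+1}$ is a multiple of $Q_i$ or satisfies $\theta_j=1/j$. The characteristic function $\chi$ of $T$ therefore satisfies
\[
-\log|\chi(t_i)|\le t_i^2\,{\rm Var}(T_1)+\sum_{j\le Q_{i+1}}\frac{\theta_j}j\min(2,t_i^2j^2)+\sum_j\frac2{j^2}\le C\log b_n .
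\]
The points $t_i$ are at least $2\pi/V$ apart, and $|\chi'|\le E(T)\le CV$. By Parseval's identity,
\[
\max p\ge\sum_mp(m)^2=\frac1{2\pi}\int_{-\pi}^\pi|\chi(t)|^2\,\dd t\ge\frac{n\,b_n^{-C}}V .
\]
Take $I=\{m\}$, where $m$ maximizes $p$. Then $M\ge nb_n^{-C}\to\infty$, and $m\le E(T)$ by \eqref{recursion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm optimal} (a)]
Let $\rc^\circ$ be the critical density of the reference weights, and $R=\rc^\circ+\theta+4$. We increase the weights in stages $k=1,2,\dots$. Each stage changes finitely many of them and raises the critical density by at most $2^{-k}$.

At stage $k$ we apply Lemma \ref{lem peak} to the current weights. We take $V$ larger than $2R$ times the previous volume, and so large that $M^{-q/2}\le2^{-k}$ and $|I|\le V/k$. By Lemma \ref{lem W} (b), we can also assume that $I\subset[0,(R-2)V]$. Let $p^*$ be the law of the Poisson sum with weights $(a_j)_{j\le RV}$. The sum of $a_j/j$ over $V<j\le RV$ converges to $\theta\log R$, so $p^*(I)\ge cP(T\in I)$, with $c$ independent of $k$. Since $p^*$ has mass one, there is $N\in[(R-1)V,RV]$ with $p^*(N)\le2/V$. We now add
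\[
\Delta=M^{-1/2}(V/|I|)^{1/q}
\]
to $\theta_j$ for every $j$ in $N-I\subset[V,RV]$. This raises the critical density by at most $CV^{1-d/2}$, which is less than $2^{-k}$ for large $V$.

Consider the model with the new weights and these $V$ and $N$. The configurations with no cycle length in $N-I$ keep their old weight, while $Y(N)$ is at least its part that is linear in $\Delta$. As $w_j\ge1$, the probability of these configurations is at most
\[
\frac{p^*(N)}{\sum_{j\in N-I}(\Delta/j)\,p^*(N-j)}\le\frac{2R}{c\,\Delta\,P(T\in I)}=CM^{-1/2}.
\]
Later stages only affect lengths larger than $N$. For the final weights, $\mm_{V,N}$ thus gives mass at least $1-o(1)$ to an interval in $[1,R]$ of length at most $1/k$. Along a subsequence, $N/V\to\rho\ge R-1>\rc$. Since $\mm_\rho$ has no atom in $[1,R]$, statement (B) fails.

The $q$th powers of the increments of stage $k$ add up to $|I|\Delta^q=M^{-q/2}V\le2^{-k}V$. So the final weights satisfy (A) and the moment bound. Finally, $c/j\le\theta_j\le Cj$, so that $\alpha_j/j\to0$.
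\end{proof}

\subsection{Dimensions one and two}

\begin{proof}[Proof of Theorem \ref{thm optimal} (b)]
Let $\mu_V$ be given by Theorem \ref{thm converse} (a). The sums of $a_j\e{\mu_Vj}$ over $(V,2V]$ and over $(3V,4V]$ are both asymptotic to $\theta V$. We use (A) and Lemma \ref{lem even}. If $\mu_V\ge0$, the first sum is at least $\e{\mu_VV}(\theta-o(1))V$. If $\mu_V\le0$, the second sum is at most $\e{\mu_VV}(1+o(1))$ times the first, because $u_j$ decreases. Hence $V\mu_V\to0$, and
\[
\frac1V\sum_{j\le V}\theta_j(w_j-1)\to\rc .
\]
Let $\epsilon_K=\sum_{j>K}\theta_j\kappa_j$. Subtracting the first $K\ge j_1$ terms and using Lemma \ref{lem even}, we get $\limsup\frac1V\sum_{K<j\le V}\theta_ju_j\le2\epsilon_K$. For large $n$, (A) gives
\[
\sum_{n<j\le2n}\theta_ju_j\ge\tfrac12\theta\,n\,u_{2n}\ge\tfrac14\theta\sum_{2n<j\le4n}u_j .
\]
Therefore $\limsup\frac1V\sum_{2K<j\le V}u_j\le8\epsilon_K/\theta$ for large $K$. In particular $u_{\lfloor V\rfloor}\to0$. Since $u_{i+j}\le u_iu_j$, it follows that $\sum_{j>V}u_j\le V\sum_{m\ge1}u_{\lfloor V\rfloor}^m=o(V)$. This proves \eqref{tail u}, which is equivalent to \eqref{modes}.
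\end{proof}

\begin{proof}[Proof of Theorem \ref{thm optimal} (c)]
We use long jumps that make the random walk transient, but that are invisible on certain tori. Let $\chi_n$ be the Fourier transform of the uniform distribution on $\{-4^n,\dots,4^n\}^d$. For positive integers $L_n$, each dividing the next, define $\hphi=\e{-\varepsilon}$ by
\[
\varepsilon(k)=|k|^2+\sum_{n\ge1}2^{-n}\bigl(1-\chi_n(L_nk)\bigr).
\]
Then $\varphi$ is the convolution of a Gaussian with a compound Poisson law. It is smooth and satisfies \eqref{regularity}. By Parseval's identity, the integral of $\chi_n(L_nk)^2$ over a unit cube is at most $4^{-n}$. So the part of the cube where $\varepsilon<2^{-n-1}$ has measure at most $4^{1-n}$. It follows that $1/\varepsilon$ is locally integrable, and $\rc=\int(\e{\varepsilon(k)}-1)^{-1}\dd k<\infty$.

We choose the $L_n$ inductively. If $L=L_n$ and $k\in\Lambda^*$, the terms of index at least $n$ vanish. Thus $\varepsilon(k)\le C_n|k|^2$, where $C_n$ depends only on $L_1,\dots,L_{n-1}$. By Poisson summation, $w_j\ge V(\pi/C_nj)^{d/2}$. Since $d\le2$, there is an integer $h_n\ge n$, depending only on $n$ and $C_n$, such that $\sum_{j\le h_n}w_j\ge nV$. We take $L_n\ge nh_n^2$.

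The generating function of $Y$ is $(1-z)^{-1}\exp\sum_j(w_j-1)z^j/j$, and $w_j\ge1$. So $Y$ is nondecreasing. For $m\le N$ we then have
\[
NY(m)\ge\sum_{j\le h_n}w_jY(m-j)\ge nV\,Y(m-h_n).
\]
Once $n\ge2N/V$, this gives $Y(N-j)/Y(N)\le2^{-\lfloor j/h_n\rfloor}$. As $w_j\le CV$, we obtain
\[
E_{\Lambda,N}(\dens_{h_n^2,N})\le Ch_n2^{-h_n}\to0 .
\]
This proves the claim, because $h_n^2\le V/n$.
\end{proof}

\appendix

\section{Loop weights with free boundary conditions}

We prove Proposition \ref{prop spectral} in the free case. Let $\mathcal K$ be the Hilbert-Schmidt operator on $L^2(\Lambda)$ with kernel $\varphi(x-y)$, and let $\lambda_i$ be its nonzero eigenvalues, with algebraic multiplicity. For $j\ge2$, Lidskii's theorem gives $W_j={\rm Tr}\,\mathcal K^j=\sum_i\lambda_i^j$. Weyl's inequality bounds the $\ell^j$ norm of the eigenvalues by the Schatten norm $\|\mathcal K\|_j$. The Kato-Seiler-Simon inequality bounds the latter by $\|1_\Lambda\|_{L^j}\|\hphi\|_{L^j}$. These three results can be found in \cite[Chapters 1, 3 and 4]{Simon}. Using $\hphi\in L^2$ and Lemma \ref{lem basic} (d), we get
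\begin{equation}\label{weyl}
\sum_i|\lambda_i|^j\le V\int|\hphi(k)|^j\,\dd k\le CVj^{-d/2}\qquad(j\ge2).
\end{equation}

If $f$ is a normalized eigenfunction, extended by zero, its eigenvalue is $\lambda=\int\hphi\,|\widehat f|^2$. Since $\varphi$ is centered with finite variance, $|1-\hphi(k)|\le C\min(|k|^2,1)\le C(1-|\hphi(k)|)$. Averaging gives
\begin{equation}\label{sector}
|1-\lambda|\le C(1-|\lambda|).
\end{equation}

We rescale $\mathcal K$ to an operator on $L^2(D)$. Then $A_L=L^2(1-\mathcal K)$ is the compression to $D$ of the Fourier multiplier $m_L(k)=L^2(1-\hphi(k/L))$. With $\Sigma$ the covariance matrix of $\varphi$,
\[
m_L(k)\to2\pi^2\,k\cdot\Sigma k,\qquad|m_L(k)|\le C|k|^2,\qquad{\rm Re}\,m_L(k)\ge c\min(|k|^2,L^2).
\]
Let $A=-\frac12\nabla\cdot\Sigma\nabla$ on $D$, with Dirichlet boundary conditions. It has compact resolvent. Since $D$ is connected, its eigenvalues satisfy $0<E_1<E_2\le\dots$.

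We claim that $(1+A_L)^{-1}\to(1+A)^{-1}$ in norm. Let $g_L\to g$ weakly in $L^2(D)$ along a sequence, and $f_L=(1+A_L)^{-1}g_L$. Then
\[
\int(1+{\rm Re}\,m_L)|\widehat f_L|^2\le\|g_L\|\,\|f_L\|,
\]
so the left side is bounded. The $f_L$ are supported in $D$ and their Fourier transforms have uniformly small tails, so they are relatively compact in $L^2$. By Fatou's lemma, a limit point $f$ belongs to $H^1(\bbR^d)$. It vanishes outside $D$, and the boundary is Lipschitz, so $f\in H_0^1(D)$. Testing $(1+A_L)f_L=g_L$ against $C_c^\infty(D)$ gives $(1+A)f=g$. Thus $f_L\to(1+A)^{-1}g$ in $L^2$. By compactness, $(1+A)^{-1}g_L$ has the same limit. As bounded sequences have weakly convergent subsequences, the claim follows.

Under norm convergence, the spectrum is upper semicontinuous, and the total algebraic multiplicity near an isolated eigenvalue of finite multiplicity is preserved \cite[Section IV.3]{Kato}. So $\mathcal K$ has exactly one eigenvalue $\lambda_0$ such that $L^2(1-\lambda_0)$ is close to $E_1$, it is simple, and $L^2(1-\lambda_0)\to E_1$. It is real because the kernel is real. Consider other eigenvalues $\lambda=\lambda(L)$ such that $L^2(1-|\lambda|)$ stays bounded. By \eqref{sector}, $L^2(1-\lambda)$ is bounded too. Its limit points lie in $\{E_2,E_3,\dots\}$, and hence so do those of $L^2(1-|\lambda|)$. We conclude that
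\[
\lambda_0\ge1-CL^{-2},\qquad|\lambda_i/\lambda_0|\le\e{-c/L^2}\quad(i\ge1).
\]
By \eqref{weyl}, $u_j\le CVj^{-d/2}$ for $2\le j\le\lceil L^2\rceil$. In particular $u_{\lceil L^2\rceil}\le C$, so that $u_j\le C\e{-cj/L^2}$ for larger $j$. Altogether,
\[
\frac1V\sum_{j>K}u_j\le CK^{1-d/2}+CL^{2-d},
\]
which gives \eqref{tail u} for $d\ge3$. \qed

\end{document}
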